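\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vo}{\boldsymbol{\omega}}
\newcommand{\vze}{\boldsymbol{\zeta}}
\newcommand{\eps}{\varepsilon}

\title{Nonlinear V-line tomography: two beams determine a metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear counterpart of V-line 2-tensor tomography. The unknown tensor is a Riemannian metric on $\Rb^2$, Euclidean outside a disc, and it bends the V-lines. A parallel beam enters in one fixed direction, scatters once, and is recorded in a second fixed direction. The earliest arrival times form a single function of two variables. We prove that this function determines the metric, up to a change of coordinates, among all such metrics. The hypotheses are that no ray reaches the detector unscattered and that a generic focal condition holds. Caustics, cut points and conjugate points are allowed. The theorem also has a form localized in time, and an example shows that this form can fail once unscattered rays arrive. In the absence of caustics we derive an exact inversion formula with a Lipschitz stability estimate, and we show that in $\Rb^n$ exactly $n$ directions are needed.
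\end{abstract}

\section{Introduction}

A particle that scatters exactly once travels along a broken ray, or V-line, whose vertex is the scattering point. When the source and the detector are collimated in two fixed directions in the plane, the measurements depend on two variables, as does the unknown medium. This formally determined setup leads to the V-line transform \cite{FMS,KK,AL19} and, with more directions, to the star transform \cite{ZSM,AL21,AAL}. The monograph \cite{Amb} surveys the subject. The theory was extended to vector fields in \cite{ALM}, and to symmetric 2-tensor fields by Ambartsoumian, Mishra and Zamindar \cite{AMZ}. They showed that the longitudinal V-line transform has an infinite-dimensional kernel, and they recovered the field from various triples of transforms. Other geometries and tensors of higher order are treated in \cite{AMZ2,BG}. In all of these works the branches are straight and the vertex is known.

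A principal reason for studying 2-tensors is that their longitudinal integrals are the first-order changes of travel times under a change of metric. The problem behind the linear theory is therefore to recover an anisotropic medium from the travel times of singly scattered particles. In that problem the branches are geodesics of the unknown metric, they may form caustics, and the vertex is not observed.

The known results on this nonlinear problem use highly overdetermined data. Kurylev, Lassas and Uhlmann \cite{KLU} proved that the lengths of \emph{all} once-broken geodesics determine a compact manifold with boundary of dimension $n\ge3$. A Finsler version, proved by layer stripping, is in \cite{HILS}, and an application to nonlinear elasticity is in \cite{UZ}. Ilmavirta, Liu and Saksala \cite{ILS} treated dimension two for simple metrics, which in particular have no conjugate points. There the data depend on four variables. For unscattered rays, Pestov and Uhlmann \cite{PU} showed that a function of two variables, the boundary distance, determines a simple surface. The method of \cite{SUV} allows conjugate points but requires $n\ge3$. For the wave equation, Oksanen, Rakesh and Salo \cite{ORS} showed that finitely many incident plane waves distinguish the Euclidean metric from all its non-isometric compactly supported perturbations.

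In this article we treat the nonlinear problem in the acquisition geometry of \cite{AMZ}, with two fixed directions. The data consist of one function $T(p,q)$, the earliest arrival time from the source with offset $p$ to the detector with offset $q$. Our main result, Theorem \ref{th:main}, says that the values of $T$ below a time $\tau$ determine the metric on the whole region accessible in time $\tau$, provided that no degenerate V-line occurs before $\tau$. Nothing is assumed about the competing metric. Here is a consequence (Corollary \ref{cor:global}).
\begin{quote}
\emph{Let $g$ be a metric on $\Rb^2$, Euclidean outside a disc, and fix the direction of the source beam. For almost every detector direction into which no source ray is deflected, $T$ determines $g$ up to isometry. This covers almost every V-line opening smaller than $\pi-\int K_+\,dA$, where $K_+$ is the positive part of the curvature.}
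\end{quote}
To our knowledge, this is the first uniqueness theorem for a general metric from formally determined single-scattering travel times. The curvature condition involves no pointwise bound. Every non-flat metric of this class has conjugate points \cite{GG}.

The proof rests on two observations. First, if both branches of a non-degenerate V-line are minimizing, then it is strictly shorter than every other V-line with the same offsets. This makes $T$ smooth near the relevant offsets, even at caustics. Second, the difference of the two branch lengths satisfies a linear transport equation whose coefficients are derivatives of $T$. That equation expresses the classical orthogonality of geodesic ellipses and hyperbolas \cite{Eis}. It plays the role of the integration along the axis of the V-line in the linear inversion formulas \cite{AL19,AMZ}.

Section \ref{sec:def} contains the definitions and these two observations. Section \ref{sec:formula} gives the inversion formula. The main theorem is proved in Section \ref{sec:main}, and its hypotheses are verified in Section \ref{sec:hyp}. Section \ref{sec:counter} presents an example of non-uniqueness, and Section \ref{sec:star} treats stars in $\Rb^n$. Section \ref{sec:remarks} records what remains open.

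\section{Definitions, notations, and preliminary results}\label{sec:def}

Let $D$ be the open disc of radius $\rho$ about the origin and let $e$ be the Euclidean metric. By a \emph{metric} we mean a smooth Riemannian metric $g$ on $\Rb^2$ such that $g-e$ has compact support in $D$. The symbols $\vx\cdot\vy$, $|\vx|$ and $\vx^\perp=(-x_2,x_1)$ are Euclidean. The distance $d$, gradients, lengths and angles refer to $g$. A prime always marks an object associated with a second metric $g'$. We fix linearly independent unit vectors $\vu,\vv$ and denote the angle between them by $\theta_0$.

\begin{defn}
For $p,q\in\Rb$, the \textbf{rays} $\gamma_p$ and $\sigma_q$ are the unit speed geodesics with
\[
\gamma_p(s)=p\vu^\perp+s\vu\quad(s\le-\rho),\qquad \sigma_q(t)=q\vv^\perp+t\vv\quad(t\le-\rho).
\]
A \textbf{V-line} is a quadruple $P=(p,s,q,t)$ with $\gamma_p(s)=\sigma_q(t)$. This point is its \textbf{vertex}, and the parts of the rays up to the vertex are its \textbf{branches}. Its \textbf{offsets} are $(p,q)$ and its \textbf{time} is $|P|=s+t$. Its \textbf{opening} $\theta$ is the angle between $\dot\gamma_p(s)$ and $\dot\sigma_q(t)$. The V-line is \textbf{straight} if $\theta=\pi$. The set of all V-lines is denoted by $\Vc\subset\Rb^4$.
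\end{defn}

A particle follows $\gamma_p$ to the vertex and then follows $\sigma_q$ backwards. The opening is never $0$, because $\vu\ne\vv$. A straight V-line is a source ray that leaves in the direction $-\vv$, and so reaches the detector unscattered.

\begin{defn}
The \textbf{V-line travel time} is
\[
T(p,q)=\inf\{s+t:\ \gamma_p(s)=\sigma_q(t)\},\qquad \inf\emptyset=+\infty .
\]
\end{defn}

The infimum is attained whenever the rays meet. Indeed, if $s$ and $t$ stay bounded above along a minimizing sequence, then the sequence is bounded. Otherwise the outgoing half-line of one ray meets the incoming half-line of the other infinitely often. Each ray is then the reverse of the other, and the time is eventually constant along a subsequence.

\begin{defn}
Let $a(\vx)$ be the least $s$ with $\gamma_p(s)=\vx$ for some $p$, and let $b(\vx)$ be the least $t$ with $\sigma_q(t)=\vx$ for some $q$. A branch with vertex $\vx$ is \textbf{minimizing} if $s=a(\vx)$, respectively $t=b(\vx)$. It is \textbf{focal} if $\partial_p\gamma_p(s)=0$, respectively $\partial_q\sigma_q(t)=0$. A V-line is \textbf{minimal} if both branches are minimizing. We write $\Sigma$ for the set of minimal V-lines, and put
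\[
W_\tau=\{\vx:\ a(\vx)+b(\vx)<\tau\}.
\]
Subscripts restrict the time: $\Vc_{<r}$ and $\Sigma_{<r}$ consist of the elements with $|P|<r$, and $\Sigma_r$ of those with $|P|=r$.
\end{defn}

For $s_1\le\min(-\rho,\vu\cdot\vx)$, the number $a(\vx)-s_1$ is the distance from $\vx$ to the line $\{\vu\cdot\vy=s_1\}$. Thus every point is the vertex of a minimal V-line, and the following facts hold, together with their analogues for $b$.
\begin{itemize}
\item[(P1)] The function $a$ is 1-Lipschitz. Each finite piece of a minimizing branch is the only shortest path between its endpoints, and $a(\gamma_p(s))=s$ along the branch.
\item[(P2)] If $\gamma_p$ up to time $s$, followed by a path of length $\ell$, ends at a point where $a=s+\ell$, then that path is the continuation of $\gamma_p$.
\item[(P3)] The function $a(\vx)-\vu\cdot\vx$ is bounded. If $\gamma_p(s)=\vx$, then either the ray has missed $D$ so far and $s=\vu\cdot\vx$, or $s\ge|\vx|-2\rho$.
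\end{itemize}
Property (P3) has two consequences.
\begin{itemize}
\item[(E1)] Every V-line with $|P|<-4\rho$ misses $D$.
\item[(E2)] If $(\vu+\vv)\cdot\vx$ is bounded and $|\vx|$ is large enough, then the only minimal V-line with vertex $\vx$ is the Euclidean one, and it misses $D$.
\end{itemize}
For (E2), note that $|\vx|-\vu\cdot\vx$ and $|\vx|-\vv\cdot\vx$ tend to infinity in that region.

\begin{rem}
For $g=e+\eps\vf$, the eikonal equation gives
\[
a+b=(\vu+\vv)\cdot\vx+\frac\eps2\Lc\vf(\vx)+O(\eps^2)
\]
locally uniformly. Here $\Lc$ is the longitudinal V-line transform of \cite{AMZ} with branch directions $-\vu,-\vv$. Our data differ in that the time is given as a function of the offsets, which are observable, and not of the vertex.
\end{rem}

\begin{lem}\label{lem:short}
\begin{itemize}
\item[(a)] Every point $\vz$ on a V-line $P$ satisfies $a(\vz)+b(\vz)\le|P|$. If equality holds at a point that a branch reaches before its end, then there is a straight minimal V-line of time $|P|$.
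\item[(b)] The branches of a minimal V-line meet only at the vertex.
\item[(c)] Let $P_0$ be minimal with vertex $\vx$, and assume that no minimal V-line with vertex $\vx$ is straight. If $P_j$ are V-lines with $(p_j,q_j)\to(p_0,q_0)$ and $\limsup|P_j|\le|P_0|$, then $P_j\to P_0$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{\textit{Part (a).}} If $\vz=\sigma_q(t-\ell)$ with $\ell\ge0$, then $b(\vz)\le t-\ell$ and $a(\vz)\le s+\ell$. If both are equalities and $\ell>0$, then $(p,s+\ell,q,t-\ell)$ is straight and minimal, by (P2). The other branch is treated in the same way.

\textbf{\textit{Part (b).}} By (P1), the two branches would coincide from a second common point to the vertex. This would give $\theta=0$.

\textbf{\textit{Part (c).}} Suppose that $s_j\ge s_0+\ell$ along a subsequence, with $\ell>0$. Then
\[
b\big(\gamma_{p_j}(s_0+\ell)\big)\le t_j+s_j-s_0-\ell ,
\]
so $\vz=\gamma_{p_0}(s_0+\ell)$ satisfies $b(\vz)\le t_0-\ell$. Follow a minimizing ray of the second beam to $\vz$, and then follow $\gamma_{p_0}$ backwards to $\vx$. This path arrives no later than $t_0=b(\vx)$. By (P2) it is a minimizing branch, and with $\gamma_{p_0}$ it forms a straight minimal V-line with vertex $\vx$. This is excluded.

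Hence $\limsup s_j\le s_0$, and likewise $\limsup t_j\le t_0$. The vertices then stay within bounded distance of both half-lines $\Rb_-\vu$ and $\Rb_-\vv$, so the sequence $P_j$ is bounded. By (b), its only possible limit point is $P_0$.
\end{proof}

\begin{lem}\label{lem:local}
Let $P_0$ be as in Lemma \ref{lem:short}(c). Near $P_0$, the set $\Vc$ is the graph of smooth functions $s(p,q)$, $t(p,q)$. For $(p,q)$ near $(p_0,q_0)$, the point of this graph is the only V-line with offsets $(p,q)$ and time $T(p,q)$. In particular $T=s+t$ is smooth there. With $w=s-t$ and $\kappa=\tan^2(\theta/2)$, we have
\begin{gather}
t_q=s_q\cos\theta,\qquad s_p=t_p\cos\theta,\label{eq:gauss}\\
w_q=\kappa T_q,\qquad w_p=-\kappa T_p,\qquad T_q\,w_p+T_p\,w_q=0.\label{eq:transport}
\end{gather}
Moreover, $s_q$ and $T_q$ vanish exactly when the branch $\sigma_q$ is focal, and $t_p$ and $T_p$ vanish exactly when the branch $\gamma_p$ is focal.
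\end{lem}

\begin{proof}
The velocities at the vertex are linearly independent, so the implicit function theorem gives the graph. By Lemma \ref{lem:short}(c), a V-line with nearby offsets that is no longer than the one on the graph is close to $P_0$. It therefore lies on the graph.

Differentiating $X(p,q)=\gamma_p(s)=\sigma_q(t)$ gives
\begin{equation}\label{eq:X}
X_q=s_q\dot\gamma_p=t_q\dot\sigma_q+\partial_q\sigma_q,\qquad
X_p=t_p\dot\sigma_q=s_p\dot\gamma_p+\partial_p\gamma_p .
\end{equation}
By the Gauss lemma, $\partial_q\sigma_q\perp\dot\sigma_q$ and $\partial_p\gamma_p\perp\dot\gamma_p$. The tangential components of \eqref{eq:X} give \eqref{eq:gauss}. The normal components show that $\partial_q\sigma_q$ has length $|s_q|\sin\theta$ and that $\partial_p\gamma_p$ has length $|t_p|\sin\theta$. Finally,
\[
T_q=(1+\cos\theta)s_q,\quad w_q=(1-\cos\theta)s_q,\quad T_p=(1+\cos\theta)t_p,\quad w_p=-(1-\cos\theta)t_p ,
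\]
which gives \eqref{eq:transport}.
\end{proof}

\section{An inversion formula in the absence of caustics}\label{sec:formula}

\begin{theorem}\label{th:formula}
Assume that $a$ and $b$ are smooth in $W_\tau$ and that $\nabla a\ne-\nabla b$ there. Then the offsets $(p,q)$ map $W_\tau$ diffeomorphically onto $\Omega=\{T<\tau\}$, and in these coordinates
\begin{equation}\label{eq:metric}
g=\frac{1+\kappa}{4}\Big[(T_p\,dp+T_q\,dq)^2+\kappa\,(T_p\,dp-T_q\,dq)^2\Big],
\end{equation}
where
\begin{equation}\label{eq:kappa}
\kappa(p,q)=\tan^2\frac{\theta_0}{2}\;\exp\left(-\int_{-\infty}^0\frac{T_{pq}}{T_pT_q}\big(\Phi_\lambda(p,q)\big)\,d\lambda\right)
\end{equation}
and $\Phi_\lambda$ is the flow of $Y=\frac12\big(T_p^{-1}\partial_p+T_q^{-1}\partial_q\big)$.
\end{theorem}

\begin{proof}
A ray of the first beam is an integral curve of $\nabla a$ for as long as it stays in $W_\tau$, and the same holds for the second beam and $\nabla b$. By Lemma \ref{lem:short}(a), every V-line of time less than $\tau$ is therefore minimal. The offsets are smooth submersions on $W_\tau$, with kernels spanned by $\nabla a$ and $\nabla b$. So $(p,q)$ is a local diffeomorphism onto $\Omega$, and it is injective by Lemma \ref{lem:local}. In particular $T_pT_q\ne0$.

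By \eqref{eq:X}, $g=t_p^2\,dp^2+2t_ps_q\cos\theta\,dp\,dq+s_q^2\,dq^2$. Substituting $t_p=\frac12(1+\kappa)T_p$, $s_q=\frac12(1+\kappa)T_q$ and $\cos\theta=(1-\kappa)/(1+\kappa)$ gives \eqref{eq:metric}.

By \eqref{eq:transport}, the identity $w_{qp}=w_{pq}$ reads $\kappa_pT_q+\kappa_qT_p+2\kappa T_{pq}=0$, that is,
\begin{equation}\label{eq:Ykappa}
Y\log\kappa=-\frac{T_{pq}}{T_pT_q}.
\end{equation}
We have $YT=1$ and $Yw=0$. So $a$ and $b$ stay bounded on a finite piece of a backward trajectory, and by (P3) that piece lies in a compact subset of $W_\tau$. The backward flow is therefore complete. It reaches $\{T<-4\rho\}$, where $T$ is linear and $\theta=\theta_0$ by (E1). Integrating \eqref{eq:Ykappa} gives \eqref{eq:kappa}.
\end{proof}

As in the linear theory, one differentiates the data once along each branch and integrates along the bisector of the branches. Here the bisector is a curve that is itself computed from the data.

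\begin{cor}
Let $g$ and $g'$ satisfy the assumptions of Theorem \ref{th:formula} with $\tau<\infty$. Then, in the coordinates $(p,q)$,
\[
\sup_{\Omega\cap\Omega'}|g-g'|\le C\,\|T-T'\|_{C^2(\Omega\cap\Omega')} .
\]
The constant depends only on $\tau,\rho,\theta_0$ and on bounds for $|T_p|^{\pm1}$, $|T_q|^{\pm1}$, $|T_{pq}|$ and the first derivatives of $\log\kappa$, for both metrics.
\end{cor}

\begin{proof}
The derivatives $T_p,T_q,T'_p,T'_q$ have their Euclidean signs, so $YT'>0$. Hence backward trajectories of $Y$ stay in $\Omega\cap\Omega'$. By \eqref{eq:Ykappa},
\[
Y\log\frac{\kappa'}{\kappa}=(Y-Y')\log\kappa'+\frac{T_{pq}}{T_pT_q}-\frac{T'_{pq}}{T'_pT'_q},
\]
and $\kappa'=\kappa$ where $T<-4\rho$. Integrate along $Y$ and use \eqref{eq:metric}.
\end{proof}

\section{Full recovery of a metric from its V-line travel times}\label{sec:main}

Once caustics form, the offsets are no longer coordinates, and \eqref{eq:kappa} breaks down. Some values of $T$ then come from V-lines that are not minimal, and the data do not say which. We overcome this by an induction on time.

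\begin{defn}
A minimal V-line is \textbf{degenerate} if it is straight or if both of its branches are focal. Let $\tau_*(g)$ be the infimum of the times of degenerate minimal V-lines, with $\tau_*(g)=\infty$ if there are none.
\end{defn}

\begin{theorem}\label{th:main}
Let $g$ be a metric and let $\tau\le\tau_*(g)$, where $\tau=\infty$ is allowed. Let $g'$ be any metric such that
\[
\min(T,\tau)=\min(T',\tau)\quad\text{on }\Rb^2 .
\]
Then there is an isometry $\phi:(W_\tau,g)\to(W'_\tau,g')$ that equals the identity on $W_r$ for all sufficiently negative $r$.
\end{theorem}

The induction concerns the following statement.
\begin{itemize}
\item[$(H_r)$] $\Sigma_{<r}=\Sigma'_{<r}$, and $\Vc$ and $\Vc'$ coincide in a neighborhood of each point of this set.
\end{itemize}

\begin{lem}\label{lem:iso}
Assume that $r\le\tau_*(g)$ and that $(H_r)$ holds. Then there is an isometry $\phi:W_r\to W'_r$ with $a'\circ\phi=a$ and $b'\circ\phi=b$, which is the identity on $W_{\min(r,-4\rho)}$. It maps $\gamma_p(s)$ to $\gamma'_p(s)$, and $\sigma_q(t)$ to $\sigma'_q(t)$, for as long as these rays stay in $W_r$. Moreover, $\Vc_{<r}=\Vc'_{<r}$.
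\end{lem}

\begin{proof}
For $\vx\in W_r$, take a minimal V-line with vertex $\vx$ and let $\phi(\vx)$ be its vertex for $g'$. Any two choices are linked by changing one branch at a time, so $\phi$ is well defined. Exchanging the metrics gives the inverse map. Clearly $\phi$ preserves $a$ and $b$, and by (E1) it is the identity on $W_{\min(r,-4\rho)}$.

Let $\vy_j\to\vx$ with $\vy_j\ne\vx$, and let $P_j$ be minimal V-lines with vertices $\vy_j$. Along a subsequence, $P_j\to P_0$, where $P_0$ is minimal with vertex $\vx$. Near $P_0$, both $\Vc$ and $\Vc'$ are the graph from Lemma \ref{lem:local}, so \eqref{eq:gauss} holds for both metrics. Since $P_0$ is not degenerate, $s_q$ or $t_p$ is non-zero there. Hence $P_0$ has the same opening $\theta\in(0,\pi)$ for $g$ and $g'$.

Put $k_j=s(p_0,q_j)-s_0$ and $l_j=t(p_j,q_j)-t(p_0,q_j)$. One passes from $\vx$ to $\vy_j$ by moving the signed distance $k_j$ along $\gamma_{p_0}$ and then the signed distance $l_j$ along $\sigma_{q_j}$. The same two moves for $g'$ lead from $\phi(\vx)$ to $\phi(\vy_j)$. Therefore both $d(\vx,\vy_j)^2$ and $d'(\phi(\vx),\phi(\vy_j))^2$ equal
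\[
(1+o(1))\,(k_j^2+l_j^2+2k_jl_j\cos\theta).
\]
It follows that $d'(\phi(\vx),\phi(\vy))/d(\vx,\vy)\to1$ as $\vy\to\vx$. The same argument applies to $\phi^{-1}$. Thus $\phi$ is a homeomorphism that preserves the lengths of curves. A distance-preserving bijection between Riemannian manifolds is a smooth isometry \cite{MS}, so $\phi$ is one.

Every ray starts in the region where $\phi$ is the identity, and $\phi$ maps geodesics to geodesics. This proves the assertion about rays. By Lemma \ref{lem:short}(a), V-lines of time less than $r$ lie in $W_r$, respectively $W'_r$. Hence $\Vc_{<r}=\Vc'_{<r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:iso}, it suffices to prove $(H_\tau)$. For $r\le-4\rho$, (E1) gives $\Vc_{<r}=\Vc'_{<r}$. A V-line is minimal exactly when neither branch can be replaced by an earlier one, so $(H_r)$ holds for these $r$. The property also passes to increasing limits of $r$. We therefore assume $(H_r)$ for some $r<\tau$, and prove $(H_{r+\eps})$ for some $\eps>0$. Let $\phi$ be the isometry of Lemma \ref{lem:iso}.

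\medskip
\noindent\textbf{\textit{Step 1: $\Sigma_r=\Sigma'_r$, and no element of this set is straight for $g'$.}}

Let $P=(p,s,q,t)\in\Sigma_r$. It is not straight, because $r<\tau_*(g)$. For small $\delta>0$, the points $\vy=\gamma_p(s-\delta)$ and $\vz=\sigma_q(t-\delta)$ satisfy
\[
d(\vy,\vz)=2\delta\sin(\theta/2)+o(\delta)<2\delta .
\]
On a shortest path between them we have $a+b\le r-2\delta+d(\vy,\vz)<r$. So this path lies in $W_r$, and so do the branches up to $\vy$ and $\vz$. Applying $\phi$ gives
\[
d'\big(\gamma'_p(s-\delta),\sigma'_q(t-\delta)\big)\le d(\vy,\vz).
\]
Letting $\delta\to0$, we see that $P\in\Vc'$, with opening $\theta'\le\theta<\pi$. Since $\phi$ preserves $a$ and $b$, we get $P\in\Sigma'_r$. By the same argument, every element of $\Sigma'_r$ that is not straight for $g'$ belongs to $\Sigma_r$.

Suppose now that $P=(p,s,q,t)\in\Sigma'_r$ is straight for $g'$. Since $T'(p,q)\le r<\tau$, there is $Q=(p,\tilde s,q,\tilde t)\in\Vc$ with $|Q|\le r$. By Lemma \ref{lem:short}(a) and $r<\tau_*(g)$, the branches of $Q$ lie in $W_r$ before their ends. Their images under $\phi$ lie in $W'_r$, whereas the vertex of $P$ does not. Hence $\tilde s\le s$ and $\tilde t\le t$.

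If $|Q|<r$, then $Q\in\Vc'$, which contradicts Lemma \ref{lem:short}(b) for $P$. So $Q=P$. As $\phi$ preserves $a$ and $b$, it follows that $P\in\Sigma_r$. By the first paragraph, $P$ is not straight for $g'$, a contradiction.

\medskip
\noindent\textbf{\textit{Step 2: $\Vc$ and $\Vc'$ coincide near each $P_0\in\Sigma_r$.}}

Let $\vx$ be the vertex of $P_0$ for $g$. One of the branches is not focal, and by symmetry we may assume that it is $\sigma_{q_0}$. The set $\Pi=\{p:\gamma_p(s_0)=\vx\}$ is compact. Let $I$ be its connected component containing $p_0$, which is a point or an interval.

By Step 1, Lemma \ref{lem:local} applies for both metrics to each V-line $(p,s_0,q_0,t_0)$ with $p\in\Pi$. So near $I\times\{q_0\}$ we have smooth functions $s,t,s',t'$ with $s+t=s'+t'=T$. On $I\times\{q_0\}$ we have $w=w_0:=s_0-t_0$, $T_q\ne0$ and $w_q\ne0$. Hence $(p,w)$ are coordinates on a neighborhood $N$ of $I\times\{q_0\}$. We choose $N$ to be a rectangle in these coordinates, with $T_q\ne0$ throughout.

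By \eqref{eq:transport}, the field $T_q\partial_p+T_p\partial_q$ annihilates both $w$ and $w'$. In the new coordinates it is a non-zero multiple of $\partial_p$. So $w'$ is a function of $w$ alone on $N$. Since $\Vc_{<r}=\Vc'_{<r}$, the uniqueness in Lemma \ref{lem:local} gives $w'=w$ on the open set $N\cap\{T<r\}$. It now suffices to find a point of this set with $w=w_0$. Indeed, then $w'=w$ for all $w$ near $w_0$, so that $(s',t')=(s,t)$ near $(p_0,q_0)$.

Choose $p_-,p_+\notin\Pi$ with $I\subset(p_-,p_+)$ and $[p_-,p_+]\times\{q_0\}\subset N$. Fix $s_1<\min(-\rho,\vu\cdot\vx)$ and put $\vy_\delta=\sigma_{q_0}(t_0-\delta)$. Minimize
\[
s_1+d\big(\gamma_p(s_1),\vy_\delta\big)\qquad\text{over }p\in[p_-,p_+].
\]
For $\delta=0$ the minimum is $s_0$, and it is attained only on $\Pi$. So for small $\delta>0$ the minimum $s_\delta$ is attained at an interior point $p_\delta$. A corresponding shortest path is perpendicular to the line $\{\vu\cdot\vy=s_1\}$, and hence $\vy_\delta=\gamma_{p_\delta}(s_\delta)$. We have
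\begin{equation}\label{eq:sdelta}
s_0-\delta\le s_\delta<s_0+\delta .
\end{equation}
The first inequality holds because $s_\delta\ge a(\vy_\delta)$. For the second, compare with the path that follows $\gamma_{p_0}$ to $\vx$ and then $\sigma_{q_0}$ backwards; this path has a corner.

As $\delta\to0$, the V-lines $(p_\delta,s_\delta,q_0,t_0-\delta)$ accumulate only at minimal V-lines with vertex $\vx$. By Lemma \ref{lem:local}, they realize $T(p_\delta,q_0)$ for small $\delta$. So \eqref{eq:sdelta} shows that $T<r$ and $w\ge w_0$ at the point $(p_\delta,q_0)\in N$. Keep $p=p_\delta$ and decrease $w$ to $w_0$. Since $\partial T/\partial w=1/\kappa>0$ along this segment, $T$ remains below $r$. This gives the required point.

\medskip
\noindent\textbf{\textit{Step 3: $(H_{r+\eps})$ holds for some $\eps>0$.}}

Otherwise there are V-lines $P_j$ with $|P_j|\to r$, minimal for one of the metrics, at which the assertion fails. The conclusions of Steps 1 and 2 are symmetric in $g$ and $g'$, so we may assume that $P_j\in\Sigma$. By (E2), the vertices of the $P_j$ are bounded. Thus, along a subsequence, $P_j\to P_0\in\Sigma_r=\Sigma'_r$.

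By Step 2, $\Vc=\Vc'$ near $P_j$ for large $j$. So the failure must be that $P_j\notin\Sigma'$. Say that its first branch is not minimizing for $g'$. Replace it by a minimizing branch, obtaining $Q_j=(\tilde p_j,\tilde s_j,q_j,t_j)\in\Vc'$ with $\tilde s_j<s_j$. A subsequence of $Q_j$ converges to an element of $\Sigma'_r$. By Step 2 again, $Q_j\in\Vc$ for large $j$. This contradicts the minimality of $P_j$.
\end{proof}

\section{Metrics and directions for which the recovery is global}\label{sec:hyp}

Let $K$ be the curvature of $g$, and let $K_+=\max(K,0)$.

\begin{lem}\label{lem:hyp}
\begin{itemize}
\item[(a)] If $\int_{\Rb^2}K_+\,dA<\pi-\theta_0$, then no minimal V-line is straight.
\item[(b)] Fix $g$ and $\vu$. For almost every $\vv$, no minimal V-line has two focal branches.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{\textit{Part (a).}} By Lemma \ref{lem:short}(b), a straight minimal V-line is a properly embedded geodesic, with ends in the directions $-\vu$ and $-\vv$. It bounds a region $G$ that meets a large circle in an arc of angle $\theta_0+o(1)$. The two corners on that circle tend to $\pi/2$. The Gauss--Bonnet formula gives $\int_GK\,dA=\pi-\theta_0$, contrary to the assumption.

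\textbf{\textit{Part (b).}} The zeros of a non-trivial normal Jacobi field are simple. So the set where $\partial_p\gamma_p(s)=0$ is covered by countably many smooth graphs $s=f(p)$ contained in it. On each of them, the caustic $\vx(p)=\gamma_p(f(p))$ has velocity $f_p\,\dot\gamma_p$.

We claim that $f_p(p_0)=0$ if $\gamma_{p_0}$ is minimizing up to $f(p_0)$. If not, take $p$ near $p_0$ with $f(p)<f(p_0)$. Follow $\gamma_p$ to $\vx(p)$, and then follow the caustic to $\vx(p_0)$. This path arrives at time $f(p_0)$ with the velocity of $\gamma_{p_0}$. By (P2) it is the ray $\gamma_p$, so $p=p_0$. This proves the claim.

Consider the unit vectors $\vze$ at $\vx$ whose backward geodesics escape to infinity. They form an open set, on which the incoming direction $\Theta(\vx,\vze)\in\mathbb S^1$ is smooth. If $\sigma_q$ is focal at time $t$, then varying $q$ rotates $\dot\sigma_q(t)$ to first order, without moving its base point or changing $\Theta$. So $\partial_{\vze}\Theta=0$ there. Together with the claim, this shows that a minimal V-line with two focal branches makes $\vv$ a critical value of one of the maps $(p,\vze)\mapsto\Theta(\vx(p),\vze)$. These maps do not depend on $\vv$, so Sard's theorem finishes the proof.
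\end{proof}

\begin{cor}\label{cor:global}
Fix a metric $g$ and a direction $\vu$. Consider the directions $\vv$ for which either no ray $\gamma_p$ leaves in the direction $-\vv$, or
\[
\theta_0<\pi-\int_{\Rb^2}K_+\,dA .
\]
For almost every such $\vv$, the following holds for every metric $g'$ with $T'=T$.
\begin{itemize}
\item[(a)] $g=\phi^*g'$ for a diffeomorphism $\phi$ of $\Rb^2$ that is the identity outside a compact set.
\item[(b)] If $g=c^{-2}e$ and $g'=(c')^{-2}e$ are given by wave speeds, then $c=c'$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{lem:hyp}, $\tau_*(g)=\infty$, so Theorem \ref{th:main} gives a global isometry $\phi$. Outside a large disc it is a local Euclidean isometry that is the identity on an open set. Hence it is the identity there. In case (b), $\phi$ is conformal and is the identity on an open set, so $\phi=\mathrm{id}$.
\end{proof}

\section{Non-uniqueness after an unscattered arrival}\label{sec:counter}

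\begin{theorem}\label{th:counter}
For any $\vu,\vv$ there are metrics $g,g'$ and a number $\tau$ with $\min(T,\tau)=\min(T',\tau)$ for which the conclusion of Theorem \ref{th:main} fails.
\end{theorem}

\begin{proof}
We first produce straight minimal V-lines, and then deform the metric near them.

\medskip
\noindent\textbf{\textit{Step 1: the metric $g$.}}
Normalize so that $\rho=1$, $\vu=(u_1,u_2)$ and $\vv=(-u_1,u_2)$, with $0<u_2<1$. Let $g=\mu(|\vx|)^2e$, where $0<\mu\le1$ and $\mu=\eps$ for $|\vx|\le1-\eps$. Then $a(0,0)\le-1+2\eps$, while (P3) gives $a(0,x_2)\ge\min(u_2x_2,|x_2|-2)$. Fix a small $\delta>0$, and then take $\eps$ small. On the segment $-1-\delta\le x_2\le2$ of the vertical axis, the function $B=a+b=2a$ attains its minimum $r_0$ only at interior points. Let $S$ be a component of the set of these points.

A minimizing branch to a point of $S$ is a shortest path from a line $\{\vu\cdot\vy=s_1\}$ to the segment. So it is perpendicular to the axis. It is not focal: otherwise its Jacobi field would be a null vector of the non-negative index form, and would vanish at the endpoint together with its derivative. It is also unique, since two opposite branches and their mirror images would give a V-line with $\theta=0$.

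Hence $a$ and $b$ are smooth near $S$. By compactness, there is $\eta>0$ such that, near $S$, every non-minimizing passage of a ray through a point occurs at least $\eta$ later than the minimizing one. The function $w=a-b$ vanishes on the axis, and it satisfies
\[
dw\ne0,\qquad \langle\nabla B,\nabla w\rangle=0,\qquad |\nabla B|_g^2+|\nabla w|_g^2=4 .
\]
Use coordinates $(w,y)$ near $S$, with $y$ constant along $\nabla w$. Then $B$ depends only on $y$. Choose a small coordinate rectangle $R\supset S$ on which $B\ge r_0$, with $B>r_0$ on its two ends $y=y_\pm$. Fix $\tau$ and $\tau_1$ with
\[
r_0<\tau<\tau_1<\min\big(r_0+\eta,\,B(y_-),\,B(y_+)\big).
\]

\noindent\textbf{\textit{Step 2: the metric $g'$.}}
Let $\psi(w)\not\equiv0$ be smooth, small in $C^1$, and zero near the other two sides of $R$. On $R$, put
\[
g_\psi=m\left(g+2\psi_w\frac{dw^2}{|\nabla w|_g^2}\right),\qquad m=1+\tfrac12\psi_w|\nabla w|_g^2 .
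\]
The $g_\psi$-gradients of $B$ and $w+2\psi$ are $\nabla B/m$ and $\nabla w/m$. Hence those of $a+\psi$ and $b-\psi$ are $\nabla a/m$ and $\nabla b/m$, and they have unit length for $g_\psi$. Thus the minimizing rays of $g$ are also geodesics of $g_\psi$, with times shifted by $\psi$ and $-\psi$. Define $g'=g+\chi(y)(g_\psi-g)$ on $R$ and $g'=g$ elsewhere. Here $0\le\chi\le1$, $\chi=1$ where $B\le\tau_1$, and $\chi=0$ near $y_\pm$.

Consider a V-line of either metric with time less than $\tau$, whose first branch passes through $\vz\in R$ at time $s$. Then $s+b(\vz)<\tau$, respectively $s+b'(\vz)<\tau$. Since $a',b'$ are uniformly close to $a,b$ for small $\psi$, we get $B(\vz)<\tau_1$ and $s<a(\vz)+\eta$ in both cases. So the branch enters $R$ only through a side where $\psi=0$, it enters as a minimizing ray of $g$, and it then follows $\nabla a$ within $\{\chi=1\}$. The same holds for the second branch.

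The V-lines of time less than $\tau$ are therefore the same curves for both metrics. Their parameters agree if the vertex is outside $R$. If it is in $R$, then $(s,t)$ is replaced by $(s+\psi,t-\psi)$. This proves that $\min(T,\tau)=\min(T',\tau)$.

An isometry as in Theorem \ref{th:main} would give $\Vc_{<\tau}=\Vc'_{<\tau}$. Choose a point of $R$ where $B<\tau$, $dB\ne0$ and $\psi\ne0$. Its only minimal V-line $(p,s,q,t)$ is not straight, and $(p,s+\psi,q,t-\psi)$ would also belong to $\Vc$. This contradicts Lemma \ref{lem:local}.
\end{proof}

\section{Recovery of a metric in $\Rb^n$ from a star of beams}\label{sec:star}

The definitions of Section \ref{sec:def} carry over to $\Rb^n$, with $D$ a ball and with offsets in the hyperplane orthogonal to the beam. Properties (P1)--(P3), (E1), (E2) and Lemma \ref{lem:short} hold with the same proofs. Fix pairwise linearly independent unit vectors $\vo_1,\dots,\vo_m$, and let $a_j$ be the analogue of $a$ for the beam $\vo_j$. For $j\ge2$, let $T_j$ be the V-line travel time of the pair $(\vo_1,\vo_j)$, and put
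\[
W^j=\{a_1+a_j<\tau\},\qquad W=\bigcap_{j\ge2}W^j .
\]

\begin{theorem}\label{th:star}
\begin{itemize}
\item[(a)] Assume, for both $g$ and $g'$ and for each $j\ge2$, that $a_1,a_j$ are smooth in $W^j$ and that $\nabla a_1\ne-\nabla a_j$ there. Assume also that $\nabla a_1,\dots,\nabla a_m$ span $\Rb^n$ on a dense subset of $W$. If $\min(T_j,\tau)=\min(T'_j,\tau)$ for all $j\ge2$, then $(W,g)$ and $(W',g')$ are isometric.
\item[(b)] If $\vo_1,\dots,\vo_m$ do not span $\Rb^n$, then there are non-flat metrics, arbitrarily close to $e$, whose travel times for all pairs of these directions are the Euclidean ones.
\end{itemize}
\end{theorem}

For $n$ linearly independent directions and a given finite $\tau$, the assumptions of (a) hold for all metrics sufficiently $C^2$-close to $e$, and $W$ contains $D$ if $\tau$ is large. Thus $n$ is the exact number of directions required in this regime.

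\begin{proof}
\textbf{\textit{Part (a).}} Let $p_1,p_j$ be the offsets of the minimizing rays through a point of $W^j$. As in Theorem \ref{th:formula}, every V-line of time less than $\tau$ is minimal. The map $(p_1,p_j,a_1+a_j)$ is an immersion of $W^j$, because the kernels of $dp_1$ and $dp_j$ are spanned by $\nabla a_1$ and $\nabla a_j$. By Lemma \ref{lem:short}(c), it is an embedding onto the graph of $T_j$ over $\{T_j<\tau\}$. The same is true for $g'$. We obtain a diffeomorphism $\phi_j:W^j\to(W^j)'$ that preserves $p_1$, $p_j$ and $a_1+a_j$.

The vector $\nabla a_1/(1+\cos\theta)$ is the only one in $\ker dp_1$ on which $d(a_1+a_j)$ equals $1$. So $\phi_j$ preserves it, and likewise preserves $\nabla a_j/(1+\cos\theta)$. Let $Y$ be the mean of these two fields. Then $Y(a_1+a_j)=1$ and $Y(a_1-a_j)=0$. By (E2), the backward flow of $Y$ is complete. It reaches the region $a_1+a_j<-4\rho$, where $\phi_j$ is the identity and preserves $a_1-a_j$. Hence $\phi_j$ preserves $a_1$ and $a_j$ everywhere, and therefore also $\nabla a_1$ and $\nabla a_j$.

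A point is determined by $(p_1,a_1)$, so the maps $\phi_j$ agree on $W$. They define a diffeomorphism $\phi:W\to W'$ with
\[
(\phi^*g')(\nabla a_j,\cdot)=da_j=g(\nabla a_j,\cdot),\qquad j=1,\dots,m .
\]
Thus $\phi^*g'=g$ on a dense subset of $W$, and hence on $W$.

\textbf{\textit{Part (b).}} We may assume that all $\vo_j$ lie in $\{x_n=0\}$. Let $g=dx_1^2+\dots+dx_{n-1}^2+h^2dx_n^2$, where $h>0$ and $h-1\in C_c^\infty(D)$ is not zero. Each function $\vo_j\cdot\vx$ has the unit gradient $\vo_j$ for $g$, so all rays are the Euclidean ones. The sectional curvature of the $(x_1,x_n)$-plane is $-h^{-1}\partial_1^2h$, which does not vanish identically.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

\begin{enumerate}
\item The linear theory of \cite{AMZ} recovers the three components of a 2-tensor from three transforms. In the nonlinear problem two of the three components are absorbed by changes of coordinates, and one function suffices.

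\item The function $T$ satisfies no local differential constraint. Take any $T$ with $T_pT_q\ne0$ and any positive solution $\kappa$ of \eqref{eq:Ykappa}. Then \eqref{eq:transport} defines $w$ locally. For the metric \eqref{eq:metric}, the functions $(T\pm w)/2$ have unit gradients tangent to the two families of coordinate lines. So these lines are two beams of geodesics with V-line time $T$.

\item We have not settled the following questions.
\begin{itemize}
\item Theorem \ref{th:counter} concerns data up to a finite time. We do not know whether the entire function $T$ determines a metric on $\Rb^2$ that has straight minimal V-lines.
\item We do not know whether minimal V-lines with two focal branches are a true obstruction. By Lemma \ref{lem:hyp}(b), they affect only a null set of directions.
\item Theorem \ref{th:star}(a) excludes caustics, and we have not proved an analogue of Theorem \ref{th:main} for $n\ge3$.
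\end{itemize}
\end{enumerate}

\end{document}
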